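\documentclass[11pt]{amsart}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\ii}{\mathrm i}

\title[Log-Sobolev inequalities with logarithmic symbols]{Sharp log-Sobolev inequalities with logarithmic symbols on finite cyclic groups}
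\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yao and, independently, Xie and Zhang proved that for $n\ge4$ the inequality
$$
  \operatorname{Ent}(|f|^2)\le2\sum_{k\in\mathbb Z_n}m(k)|\widehat f(k)|^2,
  \qquad f:\mathbb Z_n\to\mathbb C,
$$
holds when $m$ is the word length $\psi_n(k)=\min(k,n-k)$. For every $n\ge4$, we prove it, with the same sharp constant, for an explicit Markov symbol $\lambda_n$ satisfying
$$
  \lambda_n(k)\le\min\bigl\{\psi_n(k),\,2+\tfrac12\log\psi_n(k)\bigr\},\qquad k\ne0.
$$
The logarithmic growth and the coefficient $\frac12$ are optimal, and no fixed eigenvalue can be lowered by more than $O(n^{-2})$. The limit $n\to\infty$ is Beckner's conformally invariant log-Sobolev inequality on the circle. The proof uses rearrangement and a discrete Kazdan--Warner argument.

As an application, for all sufficiently large $n$, the inequality holds for $m=\psi_n^\alpha$ if and only if $\alpha\ge\log_2(4/3)$.
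\end{abstract}

\maketitle

\section{Introduction}

A translation-invariant energy on the cyclic group $\ZZ_n$ is determined by its eigenvalues on the characters. Let $\mu$ be the uniform probability measure on $\ZZ_n$, and put
\[
  \chi_k(x):=e^{2\pi\ii kx/n},\qquad \wh f(k):=\mu(f\overline{\chi_k}),\qquad \|f\|_p:=\mu(|f|^p)^{1/p}.
\]
By a \emph{symbol} we mean an even function $m:\ZZ_n\to\RR$ with $m(0)=0$. Its multiplier and its energy are
\[
  A_mf:=\sum_{k\in\ZZ_n}m(k)\wh f(k)\chi_k,\qquad
  \cE_m(f):=\sum_{k\in\ZZ_n}m(k)|\wh f(k)|^2.
\]
We identify functions on $\ZZ_n$ with $n$-periodic functions on $\ZZ$. For $g\ge0$, let $\Ent(g):=\mu(g\log g)-\mu(g)\log\mu(g)$, where $0\log0=0$. We call $m$ \emph{admissible} if
\begin{equation}\label{eq:lsi}
  D_m(f):=2\cE_m(f)-\Ent(f^2)\ge0\qquad\text{for all }f:\ZZ_n\to[0,\infty).
\end{equation}
Expanding at $f=1$ shows that an admissible symbol has $m(k)\ge1$ for $k\ne0$. If $m(1)=1$, the constant $2$ in \eqref{eq:lsi} is therefore sharp. If $-A_m$ generates a Markov semigroup, then $\cE_m(|f|)\le\cE_m(f)$, so the inequality extends to complex-valued functions, and by Gross's theorem it is equivalent to hypercontractivity \cite{Gross,DS}.

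Two symbols have received most of the attention:
\[
  \ell_n(k):=\frac{1-\cos(2\pi k/n)}{1-\cos(2\pi/n)},\qquad
  \psi_n(k):=\min(k,n-k),\qquad 0\le k<n.
\]
The first belongs to the simple random walk. After work of Diaconis and Saloff-Coste \cite{DS}, and of Chen and Sheu \cite{CS} for even $n$, Frank and Ivanisvili \cite{FI} showed that $\ell_n$ is admissible for all $n\ge4$. The second is the word length, which satisfies $\psi_n\le\ell_n$. Beckner, Janson and Jerison \cite{BJJ} proved its admissibility for $n=4$ and conjectured it for all $n\ne3$. Following partial results in \cite{JPPP,Yao25}, the conjecture was proved by Yao \cite{Yao26} and, independently, by Xie and Zhang \cite{XZ}.

Xie and Zhang also obtained the remainder $D_{\psi_n}(f)\ge\frac1{12}\|f-1\|_2^4$ for $\|f\|_2=1$. Chen, Lam and Lu \cite{CLL} raised $\frac1{12}$ to $\frac13$, the best constant valid for all $n\ge4$. Word-length inequalities have since been proved on free groups \cite{XZfree} and on crossed products \cite{Yao26q}. All these results concern symbols of at least linear growth. So does the dyadic induction of \cite{Yao25}, whose auxiliary symbols lower $\psi_n$ at the middle frequency.

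A smaller admissible symbol gives a stronger inequality, so we ask how small such a symbol can be. On the circle, Beckner \cite{Bec92,Bec97} showed that the symbol $|k|$ in Weissler's inequality \cite{Wei} can be replaced by $\beta(|k|)$, where
\begin{equation}\label{eq:beta}
  \beta(0):=0,\qquad
  \beta(k):=1+\frac13+\dots+\frac1{2k-1}\le1+\frac12\log k\quad(k\ge1).
\end{equation}
His inequality is invariant under the M\"obius group, which does not act on $\ZZ_n$. In this paper we prove a counterpart of it on $\ZZ_n$ for every $n\ge4$.

\subsection{Log-Sobolev inequalities for a logarithmic Laplacian on \texorpdfstring{$\ZZ_n$}{Z\_n}}

For $n\ge4$, put
\[
  h:=\frac\pi n,\qquad \kappa:=\frac{\cos2h}{\cos h+\cos2h}\in\Bigl[0,\frac12\Bigr),
\]
and define symmetric jump rates by
\begin{equation}\label{eq:rates}
  q(1)=q(n-1):=\frac12,\qquad q(r):=\frac{\kappa\sin h}{2\sin rh}\quad(2\le r\le n-2).
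\end{equation}
This is the simple random walk with long jumps added at a rate inversely proportional to the chordal distance. The value of $\kappa$ makes the spectral gap equal to one. The associated Laplacian is
\[
  A_{\lambda_n}f(x)=\sum_{r=1}^{n-1}q(r)\bigl(f(x)-f(x+r)\bigr),
\]
and its symbol, computed in Lemma~\ref{lem:symbol}, is
\begin{equation}\label{eq:lambda}
  \lambda_n(k)=\kappa\sin\frac\pi n\,\sum_{l=0}^{k-1}\cot\frac{(2l+1)\pi}{2n}
  +2(1-\kappa)\sin^2\frac{\pi k}n,\qquad 0\le k<n.
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\ge4$. Every $f:\ZZ_n\to[0,\infty)$ satisfies
\begin{equation}\label{eq:main}
  \Ent(f^2)\le2\cE_{\lambda_n}(f),
\end{equation}
with equality only if $f$ is constant. We have $\lambda_n(1)=1$, so the constant $2$ cannot be lowered. Moreover,
\begin{equation}\label{eq:comparison}
  \lambda_n(k)\le\min\Bigl\{k,\ \beta(k)+\sin^2\frac{\pi k}n\Bigr\}\le2+\frac12\log k,
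  \qquad 1\le k\le\frac n2,
\end{equation}
and $\lambda_n(k)<k$ whenever $n\ge5$ and $2\le k\le n/2$.
\end{theorem}

Thus Theorem~\ref{thm:main} contains the word-length inequality of \cite{Yao26,XZ}. The two inequalities coincide for $n=4$. For $n\ge5$, every eigenvalue above the spectral gap is strictly lowered, and the largest one drops from $\lfloor n/2\rfloor$ to $\frac12\log n+O(1)$.

Gross's theorem, in the form given for reversible chains in \cite{DS}, now yields the sufficiency in the next statement. The necessity comes from expanding both norms at $f=1+\varepsilon\operatorname{Re}\chi_1$.

\begin{corollary}[Hypercontractivity]\label{cor:hyper}
Let $n\ge4$, and let $m\ge\lambda_n$ be a symbol with $m(1)=1$ such that $e^{-tA_m}$ is a Markov semigroup, for example $m=\lambda_n$. For $1<p\le p'<\infty$, the operator $e^{-tA_m}$ is a contraction from $L^p(\mu)$ to $L^{p'}(\mu)$ exactly when
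\[
  t\ge\frac12\log\frac{p'-1}{p-1}.
\]
\end{corollary}

\begin{remark}
Theorem~\ref{thm:main} can also be read as the remainder estimate $D_{\psi_n}(f)\ge2\cE_{\psi_n-\lambda_n}(f)$. At the normalized point mass $\sqrt n\,\mathbf1_{\{0\}}$, this remainder has order $n$ and equals the deficit up to $O(1)$, while the quartic remainders of \cite{XZ,CLL} stay bounded. On the other hand, it vanishes on the span of $1$ and $\chi_{\pm1}$, so it does not contain those estimates.
\end{remark}

The proofs in \cite{FI,XZ} pass through the cubic inequality $3\cE_m(f)\ge\mu((f-1)^2(f+2))$ for $\|f\|_2=1$. At the normalized point mass its right side has order $\sqrt n$, so it fails for logarithmic symbols when $n$ is large. We work with the Euler--Lagrange equation, as do \cite{CS,Yao26}. Yao pairs that equation with the nearest-neighbor Laplacian of the solution. We pair it with a discretization $X$ of the infinitesimal M\"obius transformation $\sin\theta\,\partial_\theta+\frac12\cos\theta$, following the idea behind the identity of Kazdan and Warner \cite{KW}.

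Discretization produces two errors. The first comes from the failure of the chain rule, and it has a favorable sign once the minimizer has been rearranged. The second comes from the commutator of $X$ with the Laplacian. For the rates \eqref{eq:rates}, it is a local quadratic form in the increments $\delta_j$ of the rearranged minimizer. We show that
\[
  \frac{\delta_j}{\sin jh}\ge\frac{\delta_{j+2}}{\sin(j+2)h},
\]
and this gives the second error the same sign as the first.

\subsection{Beckner's inequality on the circle and optimality of the symbol}

Let $\TT=\RR/\ZZ$, with entropy and Fourier coefficients taken with respect to Lebesgue measure. Let $B$ be the multiplier with symbol $\beta(|k|)$, and put
\[
  \cE_\TT(F):=\sum_{k\in\ZZ}\beta(|k|)|\wh F(k)|^2.
\]
Since $\lambda_n(k)\to\beta(|k|)$ for each fixed $k$, Theorem~\ref{thm:main} gives another proof of the following known result, which Beckner derived from the sharp Hardy--Littlewood--Sobolev inequality.

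\begin{theorem}[Beckner]\label{thm:circle}
Every nonnegative $F\in L^2(\TT)$ satisfies $\Ent(F^2)\le2\cE_\TT(F)$.
\end{theorem}

It is known that equality holds in Theorem~\ref{thm:circle} for the functions
\begin{equation}\label{eq:Fw}
  F_w(t):=|1-we^{2\pi\ii t}|^{-1},\qquad w\in\CC,\quad |w|<1;
\end{equation}
see \cite{Bec97} or \cite[Section~1]{FKT}. We quote this fact and use it only in Section~\ref{sec:optimal}. Together with the point mass, these functions show that there is little room below $\lambda_n$.

\begin{proposition}[Optimality]\label{prop:optimal}
Let $n\ge4$, and let $m$ be an admissible symbol on $\ZZ_n$. Then
\[
  \frac1n\sum_{k\in\ZZ_n}m(k)\ge\frac12\log n.
\]
If also $m\le\lambda_n$, then
\[
  \frac1n\sum_{k\in\ZZ_n}\bigl(\lambda_n(k)-m(k)\bigr)\le2,
  \qquad
  \lambda_n(k)-m(k)\le\frac{C_k}{n^2}\quad\Bigl(1\le k\le\frac n2\Bigr),
\]
where $C_k$ depends only on $k$.
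\end{proposition}

\subsection{Fractional powers of the word length}

For large $n$, any fixed number of eigenvalues can be set exactly equal to Beckner's, at an arbitrarily small cost in the others.

\begin{theorem}\label{thm:exact}
Let $N\ge1$ be an integer and let $\varepsilon>0$. For all sufficiently large $n$, the symbol
\[
  m_n(k):=\begin{cases}
    \beta(\psi_n(k)),&\psi_n(k)\le N,\\
    \lambda_n(k)+\varepsilon,&\psi_n(k)>N,
  \end{cases}
\]
is admissible.
\end{theorem}

This determines which powers of the word length keep the sharp constant.

\begin{corollary}[The critical exponent]\label{cor:power}
There is an $n_0$ such that, for all $n\ge n_0$ and $\alpha>0$, the symbol $\psi_n^\alpha$ is admissible if and only if
\[
  \alpha\ge\log_2\frac43=0.415\ldots.
\]
The condition on $\alpha$ is necessary for every $n\ge5$.
\end{corollary}

Sections~\ref{sec:reduction}--\ref{sec:commutator} prepare the proofs of Theorems~\ref{thm:main} and~\ref{thm:circle}, which are completed in Section~\ref{sec:proofs}. The remaining results are proved in Section~\ref{sec:optimal}.

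\section{The variational reduction}\label{sec:reduction}

Fix $n\ge4$, and write
\[
  \tau_k:=\Bigl(k+\frac12\Bigr)h,\qquad a:=\kappa\sin h,\qquad b:=2(1-\kappa)\sin h>0.
\]
The definition of $\kappa$ gives $a/b=\cos2h/(2\cos h)$, that is,
\begin{equation}\label{eq:ab}
  b\cos h-a=\frac b{2\cos h}.
\end{equation}
We begin with the symbol $\lambda_n(k)=\sum_{r=1}^{n-1}q(r)(1-\cos2krh)$ of the rates \eqref{eq:rates}.

\begin{lemma}\label{lem:symbol}
For all $k\in\ZZ$,
\begin{equation}\label{eq:increment}
  \lambda_n(k+1)-\lambda_n(k)=a\cot\tau_k+b\sin2\tau_k.
\end{equation}
Consequently, \eqref{eq:lambda} and \eqref{eq:comparison} hold, $\lambda_n(1)=1$, and $\lambda_n$ increases on $0\le k\le n/2$. If $n\ge5$ and $2\le k\le n/2$, then $\lambda_n(k)<k$. For fixed $k$, we have $\lambda_n(k)\to\beta(|k|)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
For $1\le r\le n-1$,
\begin{equation}\label{eq:split}
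  q(r)=\frac a{2\sin rh}+\frac{1-\kappa}2\mathbf1_{\{1,n-1\}}(r).
\end{equation}
Now \eqref{eq:increment} follows from $\cos2krh-\cos2(k+1)rh=2\sin(rh)\sin(2r\tau_k)$ and
\[
  \sum_{r=1}^{n-1}\sin2r\tau_k=\frac{\cos\tau_k-\cos(2n-1)\tau_k}{2\sin\tau_k}=\cot\tau_k.
\]
Summing \eqref{eq:increment} gives \eqref{eq:lambda}. With $c=\cos h$, we have $\cos h+\cos2h=(2c-1)(1+c)$, and hence
\[
  \lambda_n(1)=(1+c)\bigl(\kappa+2(1-\kappa)(1-c)\bigr)=\frac{2c^2-1+2c(1-c)}{2c-1}=1.
\]

If $0\le l\le n/2-1$, then $0<\tau_l<\pi/2$. Thus the increment \eqref{eq:increment} at $l$ is positive, and $\sin h\cot\tau_l\le2/(2l+1)$. For $1\le k\le n/2$ and $s=\sin^2kh\le1\le\beta(k)$, it follows that
\[
  \lambda_n(k)\le2\kappa\beta(k)+2(1-\kappa)s=\beta(k)+s-(1-2\kappa)(\beta(k)-s)\le\beta(k)+s.
\]
If $n\ge6$, then $2\sin h\le1$ and $\kappa>0$, so the increments with $1\le l\le n/2-1$ are at most $\frac23\kappa+1-\kappa<1$. For $n=4,5$, direct evaluation gives $\lambda_4(2)=2$ and $\lambda_5(2)=(1+3\sqrt5)/4<2$. Together with \eqref{eq:beta}, this proves the upper bounds. The limit follows from \eqref{eq:lambda} and $\kappa\to\frac12$.
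\end{proof}

A rearranged function on $\ZZ_n$ satisfies $f(0)\ge f(1)\ge f(-1)\ge f(2)\ge\cdots$, but it need not be even. We restore the symmetry by interlacing it with its reflection. Call $U:\ZZ+\frac12\to(0,\infty)$ a \emph{profile} if it is even, $2n$-periodic, and nonincreasing on $\{\frac12,\frac32,\dots,n-\frac12\}$. Its increments
\[
  \delta_j:=U\bigl(j-\tfrac12\bigr)-U\bigl(j+\tfrac12\bigr),\qquad j\in\ZZ,
\]
form an odd $2n$-periodic sequence, with $\delta_0=\delta_n=0$ and $\delta_j\ge0$ for $0<j<n$. For a $2n$-periodic function $W$ on $\ZZ$, on $\ZZ+\frac12$, or on a coset of $2\ZZ$, define
\[
  \cA W(y):=\sum_{r=1}^{n-1}q(r)\bigl(W(y)-W(y+2r)\bigr).
\]

The next proposition uses polarization, a standard device; see \cite{BT}, and \cite{Pruss} for graphs.

\begin{proposition}\label{prop:reduction}
Suppose that $D_{\lambda_n}(f)\le0$ for some nonconstant $f\ge0$. Then there is a nonconstant profile $U$ such that
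\begin{equation}\label{eq:EL}
  \cA U=U\log U.
\end{equation}
\end{proposition}

\begin{proof}
Write $D=D_{\lambda_n}$. Since $D(1)=0$, the hypothesis implies that $D$ has a nonconstant minimizer $f$ on the compact set $\{f\ge0:\|f\|_2=1\}$. Among the minimizers obtained by permuting its values, choose one, again called $f$, that maximizes
\[
  I(f):=\sum_{x\in\ZZ_n}f(x)\cos\bigl(2h(x-\tfrac14)\bigr).
\]

Consider either of the following reflections and half-cycles:
\[
  \sigma x=-x,\quad H=\{x:0<2x<n\};\qquad\qquad
  \sigma x=1-x,\quad H=\{x:0<1-2x<n\}.
\]
Then $\ZZ_n$ is the disjoint union of $H$, $\sigma H$ and the fixed points of $\sigma$. For $x\in H$, put $f_\pm(x)=f(x)\pm f(\sigma x)$. Let $f^\sigma$ be obtained by exchanging $f(x)$ and $f(\sigma x)$ whenever $f_-(x)<0$. We have
\[
  \cE_{\lambda_n}(f)=\sum_{r=1}^{n-1}q(r)-\frac1n\sum_{x\ne y}q(x-y)f(x)f(y).
\]
For distinct $x,y\in H$, the pairs in $\{x,\sigma x\}\times\{y,\sigma y\}$ contribute
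\[
  \frac{q(x-y)+q(x-\sigma y)}2f_+(x)f_+(y)+\frac{q(x-y)-q(x-\sigma y)}2f_-(x)f_-(y)
\]
to the last sum. Here $q(x-y)\ge q(x-\sigma y)$, because $q(r)$ is a nonincreasing function of the cyclic distance $\psi_n(r)$. Passing to $f^\sigma$ replaces $f_-$ by $|f_-|$, and it does not change the total contribution of the remaining pairs. Hence $f^\sigma$ is also a minimizer. The weight in $I$ is strictly larger at $x\in H$ than at $\sigma x$, so our choice of $f$ forces $f^\sigma=f$. Therefore
\begin{equation}\label{eq:ordered}
  f(x)\ge f(-x)\quad(0<2x<n),\qquad f(x)\ge f(1-x)\quad(0<1-2x<n).
\end{equation}

Next, $f$ is strictly positive. Otherwise it has a zero $x$ adjacent to a point where it is positive, and then $A_{\lambda_n}f(x)<0$. As $t\downarrow0$,
\[
  D(f+t\mathbf1_{\{x\}})=D(f)+\frac{4t}nA_{\lambda_n}f(x)+O(t^2|\log t|),\qquad
  \|f+t\mathbf1_{\{x\}}\|_2^2=1+\frac{t^2}n.
\]
Since $D$ is homogeneous of degree two, this contradicts minimality.

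The Lagrange multiplier rule now gives $A_{\lambda_n}f=f\log f+\nu f$ for some $\nu\in\RR$. Define
\[
  U\bigl(2x-\tfrac12\bigr)=U\bigl(\tfrac12-2x\bigr):=e^\nu f(x),\qquad x\in\ZZ.
\]
This function is positive, nonconstant, even and $2n$-periodic, and it satisfies \eqref{eq:EL}. Its increments are $\delta_{2x}=e^\nu(f(x)-f(-x))$ and $\delta_{1-2x}=e^\nu(f(x)-f(1-x))$. By \eqref{eq:ordered}, it is a profile.
\end{proof}

\section{The monotonicity estimate}\label{sec:monotone}

Put $S_j:=\sin jh$. Fix $p\in\{0,1\}$, and let $\cH$ be the space of real, odd, $2n$-periodic sequences on $p+2\ZZ$. Restriction identifies $\cH$ with $\RR^J$, where
\[
  J:=\{j\in p+2\ZZ:0<j<n\}.
\]
The operator $\cA$ acts on $\cH$. Consider the closed convex cone
\[
  \cC:=\{v\in\cH:\ j\mapsto v_j/S_j\text{ is nonnegative and nonincreasing on }J\},
\]
and let $\cG$ be the set of linear operators $M$ on $\cH$ such that $e^{tM}\cC\subset\cC$ for all $t\ge0$. By the Lie product formula, $\cG$ is a closed convex cone. It contains all real multiples of the identity and all operators that map $\cC$ into itself.

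\begin{lemma}\label{lem:cone}
The operator $-\cA$ belongs to $\cG$.
\end{lemma}

\begin{proof}
We first treat $(Lv)_j:=2v_j-v_{j+2}-v_{j-2}$, for which the claim is the usual monotonicity of birth-and-death chains. Write $v_j=S_jG_j$ for $j\in J$, and put $\gamma=2-2\cos2h$, so that $LS=\gamma S$. If $j\in J$ and $i=j\pm2\notin J$, then $i\in\{-1,0,n,n+1\}$, and oddness gives $v_i=S_iG_j$. Thus
\[
  \frac{((\gamma-L)v)_j}{S_j}=\sum_{i\in J,\ |i-j|=2}\frac{S_i}{S_j}(G_i-G_j).
\]
Let $v+\eta(\gamma-L)v=S\widetilde G$, where $\eta>0$ is small in terms of $n$. Each $\widetilde G_j$ is a convex combination of values of $G$. The differences $\Delta_j=G_j-G_{j+2}$, defined for $j,j+2\in J$, become
\[
  \widetilde\Delta_j=\Bigl(1-\eta\frac{S_{j+2}}{S_j}-\eta\frac{S_j}{S_{j+2}}\Bigr)\Delta_j
  +\eta\frac{S_{j-2}}{S_j}\Delta_{j-2}+\eta\frac{S_{j+4}}{S_{j+2}}\Delta_{j+2},
\]
where undefined differences are omitted. All coefficients are nonnegative. Hence $1+\eta(\gamma-L)$ preserves $\cC$, and $-L\in\cG$. Since $L$ is positive semidefinite, $(L+z)^{-1}=\int_0^\infty e^{-tz}e^{-tL}\,dt$ preserves $\cC$ for every $z>0$.

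We now express $\cA$ through these resolvents. For $\xi>0$, put
\[
  \varphi_\xi(r):=\cosh\bigl((1-2r/n)\xi\bigr)\quad(0\le r\le n),\qquad
  (R_\xi v)_j:=\sum_{r=0}^{n-1}\varphi_\xi(r)v_{j+2r}.
\]
For the $n$-periodic extension of $\varphi_\xi$, the expression $2\cosh(2\xi/n)\varphi_\xi(r)-\varphi_\xi(r+1)-\varphi_\xi(r-1)$ vanishes for $1\le r\le n-1$ and equals $2\sinh\xi\sinh(2\xi/n)$ for $r=0$. Therefore
\[
  R_\xi=2\sinh\xi\,\sinh(2\xi/n)\,\bigl(L+2\cosh(2\xi/n)-2\bigr)^{-1},
\]
and $R_\xi$ preserves $\cC$. The classical integral
\[
  \frac1{\sin\pi s}=\frac2\pi\int_0^\infty\frac{\cosh((1-2s)\xi)}{\cosh\xi}\,d\xi,\qquad 0<s<1,
\]
and \eqref{eq:split} give
\[
  -\cA=-\frac{1-\kappa}2L+\frac a\pi\int_0^\infty\Bigl(R_\xi-\sum_{r=0}^{n-1}\varphi_\xi(r)\Bigr)\frac{d\xi}{\cosh\xi}.
\]
The terms with $r=0$ cancel, so the integral converges. Its integrand lies in $\cG$, and $a\ge0$. Hence $-\cA\in\cG$.
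\end{proof}

\begin{proposition}[Monotonicity estimate]\label{prop:monotone}
Let $U$ be a profile satisfying \eqref{eq:EL}, and put $G_j:=\delta_j/S_j$ for $0<j<n$. Then
\begin{equation}\label{eq:monotone}
  G_j\ge G_{j+2}\ge0,\qquad 1\le j\le n-3.
\end{equation}
\end{proposition}

\begin{proof}
Taking increments in \eqref{eq:EL} gives $\cA\delta=V\delta$, where
\[
  V_j:=1+\int_0^1\log\Bigl(tU\bigl(j-\tfrac12\bigr)+(1-t)U\bigl(j+\tfrac12\bigr)\Bigr)\,dt.
\]
This sequence is nonincreasing for $0<j<n$.

Fix $p$, and let $v\in\cH$ be the restriction of $\delta$ to $p+2\ZZ$. We must show that $v\in\cC$, and we may assume $v\ne0$. Multiplication by $e^{tV}$ preserves $\cC$ for $t\ge0$. By Lemma~\ref{lem:cone}, the operator $M:=V-\cA$ therefore belongs to $\cG$. Also $Mv=0$.

The matrix of $M$ on $\RR^J$ is symmetric, with off-diagonal entries
\[
  M_{ij}=q\Bigl(\frac{i-j}2\Bigr)-q\Bigl(\frac{i+j}2\Bigr).
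\]
Since $0<i,j<n$, we have $\psi_n((i+j)/2)>|i-j|/2$. These entries are thus nonnegative, and they are positive when $|i-j|=2$. By the Perron--Frobenius theorem, the largest eigenvalue of $M$ is simple and has a strictly positive eigenvector. The nonnegative eigenvector $v$ is not orthogonal to it, so the largest eigenvalue is $0$ and its eigenspace is spanned by $v$. Since $S|_J\in\cC$, we obtain
\[
  \frac{\sum_{j\in J}S_jv_j}{\sum_{j\in J}v_j^2}\,v=\lim_{t\to\infty}e^{tM}(S|_J)\in\cC.
\]
The scalar factor is positive, and hence $v\in\cC$.
\end{proof}

\section{The commutator estimate}\label{sec:commutator}

We write $\av{\,\cdot\,}$ for the average over one period of a $2n$-periodic function of $y\in\ZZ+\frac12$ or of $j\in\ZZ$. For a profile $U$, define
\begin{align*}
  XU(y)&:=\sin\bigl((y+\tfrac12)h\bigr)U(y+1)-\sin\bigl((y-\tfrac12)h\bigr)U(y-1),\\
  Q(U)&:=\av{XU\cdot\cA U}-\sin\frac h2\,\av{\cos(hy)U(y)^2},\\
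  T_r&:=\av{\cos\bigl((j+\tfrac r2)h\bigr)\,\delta_j\delta_{j+r}},\qquad r=0,1,2.
\end{align*}
Although $\cA$ has long jumps, the form $Q$ is local.

\begin{lemma}\label{lem:identity}
Every profile satisfies
\begin{equation}\label{eq:identity}
  Q(U)=\frac b{4\cos h}\bigl(T_0+2\cos h\;T_2\bigr)+b\cos\frac h2\;T_1.
\end{equation}
\end{lemma}

\begin{proof}
Let $e_k(y)=e^{\ii khy}$. The functions $e_k$ with $-n<k\le n$ form an orthonormal basis of the $2n$-periodic functions on $\ZZ+\frac12$, and $e_n$ is odd there. Hence $U=\sum_ku_ke_k$, where $u_k=u_{-k}\in\RR$ and $u_k=0$ for $|k|\ge n$. Direct computation gives
\[
  \cA e_k=\lambda_n(k)e_k,\qquad Xe_k=\sin\tau_k\,e_{k+1}-\sin\tau_{k-1}\,e_{k-1}.
\]
Also $\av{\cos(hy)U^2}=\sum_ku_ku_{k+1}$. Consequently,
\begin{equation}\label{eq:Qfourier}
  Q(U)=\sum_k\Bigl(\sin\tau_k\bigl(\lambda_n(k+1)-\lambda_n(k)\bigr)-\sin\frac h2\Bigr)u_ku_{k+1}.
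\end{equation}

Put $z_k=\cos\tau_k$. Since $\delta_j=-2\ii\sum_k\sin(kh/2)u_ke^{\ii khj}$, we have
\begin{equation}\label{eq:Tfourier}
  T_r=4\sum_k\sin\frac{kh}2\sin\frac{(k+1)h}2\cos(r\tau_k)\,u_ku_{k+1}
  =2\sum_k(z_0-z_k)\cos(r\tau_k)\,u_ku_{k+1}.
\end{equation}
By \eqref{eq:increment}, $\sin\tau_k(\lambda_n(k+1)-\lambda_n(k))=P(z_k)$, where $P(z)=(a+2b)z-2bz^3$. In particular, $P(z_0)=\sin(h/2)$, because $\lambda_n(1)=1$. The coefficient in \eqref{eq:Qfourier} is therefore
\begin{align*}
  P(z_k)-P(z_0)&=(z_0-z_k)\bigl(2b(z_k^2+z_kz_0+z_0^2)-a-2b\bigr)\\
  &=(z_0-z_k)\Bigl(b\cos h-a+2b\cos\frac h2\cos\tau_k+b\cos2\tau_k\Bigr).
\end{align*}
Now \eqref{eq:identity} follows from \eqref{eq:ab} and \eqref{eq:Tfourier}.
\end{proof}

\begin{proposition}[Commutator estimate]\label{prop:commutator}
If a profile $U$ satisfies \eqref{eq:monotone}, then $Q(U)\ge0$.
\end{proposition}

\begin{proof}
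We use the following form of Chebyshev's sum inequality. Suppose that the weights $w_j$ sum to zero, are nonnegative for $j\le j_0$, and are nonpositive for $j>j_0$. Then every nonincreasing sequence $(g_j)$ satisfies
\begin{equation}\label{eq:chebyshev}
  \sum_jw_jg_j=\sum_jw_j(g_j-g_{j_0})\ge0.
\end{equation}

Since $\delta$ is odd,
\[
  nT_1=\sum_{j=1}^{n-2}\cos\bigl((j+\tfrac12)h\bigr)S_jS_{j+1}\cdot G_jG_{j+1}.
\]
The sequence $G_jG_{j+1}$ is nonincreasing by \eqref{eq:monotone}. The weights have the sign of $n-1-2j$, and they sum to zero by the symmetry $j\mapsto n-1-j$. Thus $T_1\ge0$.

For any real odd $2n$-periodic sequence $\delta$,
\[
  nT_0=\sum_{j=1}^{n-1}\cos(jh)\,\delta_j^2,\qquad
  nT_2=\sum_{j=2}^{n-2}\cos(jh)\,\delta_{j-1}\delta_{j+1}-\frac12\delta_1^2+\frac12\delta_{n-1}^2.
\]
The boundary terms cancel in the combination that occurs in \eqref{eq:identity}:
\begin{equation}\label{eq:T02}
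  n\bigl(T_0+2\cos h\;T_2\bigr)=\sum_{j=2}^{n-2}\cos(jh)\bigl(\delta_j^2+2\cos h\;\delta_{j-1}\delta_{j+1}\bigr).
\end{equation}
Each product on the right involves indices of a single parity. The terms of parity $p$ add up to $\sum_{j=2}^{n-2}w_jg_j$, where
\[
  (w_j,g_j):=\begin{cases}
    \bigl(\cos(jh)S_j^2,\ G_j^2\bigr),&j\equiv p\pmod2,\\[2pt]
    \bigl(2\cos h\cos(jh)S_{j-1}S_{j+1},\ G_{j-1}G_{j+1}\bigr),&j\not\equiv p\pmod2.
  \end{cases}
\]
By \eqref{eq:monotone}, the sequence $g_j$ is nonincreasing. The weight $w_j$ has the sign of $n-2j$.

To compute $\sum_jw_j$, apply \eqref{eq:T02} to the sequence $S\mathbf1_{p+2\ZZ}$. For this sequence, $T_0$ and $T_2$ are linear combinations of the sums
\[
  \sum_{x=0}^{n-1}e^{\ii k(s+2x)h},\qquad k\in\{\pm1,\pm3\},\quad s\in\{0,1\}.
\]
All of these vanish, because $n\ge4$ divides neither $1$ nor $3$. Hence $\sum_jw_j=0$. Applying \eqref{eq:chebyshev} to both parities gives $T_0+2\cos h\;T_2\ge0$, and Lemma~\ref{lem:identity} completes the proof.
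\end{proof}

\section{Proofs of the log-Sobolev inequalities}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertions about the symbol are contained in Lemma~\ref{lem:symbol}. Constants give equality in \eqref{eq:main}, so it remains to prove that $D_{\lambda_n}(f)>0$ for nonconstant $f\ge0$. If this fails, Proposition~\ref{prop:reduction} provides a nonconstant profile $U$ with $\cA U=U\log U$. By Propositions~\ref{prop:monotone} and~\ref{prop:commutator}, $Q(U)\ge0$.

We now show that $Q(U)<0$. Write $U_j^\pm=U(j\pm\frac12)$. The equation and a shift of the summation index give
\[
  \av{XU\cdot\cA U}=\av{XU\cdot U\log U}=\av{S_j\,U_j^-U_j^+\log\frac{U_j^-}{U_j^+}}.
\]
For $s>t>0$, the inequality $u<\sinh u$ with $u=\log(s/t)$ reads
\[
  st\log\frac st<\frac{s^2-t^2}2.
\]
Both sides change sign when $s$ and $t$ are exchanged. Moreover, $S_j(U_j^--U_j^+)=S_j\delta_j\ge0$ for all $j$, with strict inequality for some $j$. Therefore
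\[
  \av{XU\cdot\cA U}<\frac12\av{S_j\bigl((U_j^-)^2-(U_j^+)^2\bigr)}
  =\sin\frac h2\,\av{\cos(hy)U(y)^2},
\]
where the last step is a summation by parts. Thus $Q(U)<0$, a contradiction.
\end{proof}

The passage to the circle is the same as for the linear symbol in \cite{Yao26,XZ}.

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
If $F$ is a nonnegative trigonometric polynomial, apply Theorem~\ref{thm:main} to $x\mapsto F(x/n)$ and let $n\to\infty$. The entropies converge as Riemann sums, and the energies converge by Lemma~\ref{lem:symbol}.

For general $F\ge0$ in $L^2(\TT)$, the Fej\'er means of $F$ are nonnegative trigonometric polynomials with energy at most $\cE_\TT(F)$. They converge to $F$ in $L^2$, and almost everywhere along a subsequence. Since $s\log s$ is bounded below, Fatou's lemma gives the result.
\end{proof}

\section{Optimality and the critical exponent}\label{sec:optimal}

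In this section we compare functions on $\ZZ_n$ with samples of the extremals \eqref{eq:Fw}. Let $c_j=4^{-j}\binom{2j}j\in(0,1]$ be the Taylor coefficients of $(1-z)^{-1/2}$, and put $\rho=|w|$. Then
\begin{equation}\label{eq:Fhat}
  \wh{F_w}(k)=w^k\sum_{j\ge0}c_jc_{j+k}\rho^{2j},\qquad k\ge0.
\end{equation}
For $\rho\le\frac12$, this gives $c_{|k|}\rho^{|k|}\le|\wh{F_w}(k)|\le2\rho^{|k|}$. The sample $g(x):=F_w(x/n)$ has Fourier coefficients $\wh g(k)=\sum_{l\in\ZZ}\wh{F_w}(k+ln)$, and $F_w^2$ is a multiple of a Poisson kernel. Hence, with absolute implied constants,
\begin{equation}\label{eq:alias}
  \wh g(k)=\wh{F_w}(k)+O(\rho^{n-|k|})\quad\Bigl(|k|\le\frac n2\Bigr),\qquad
  \|g\|_2=\|F_w\|_{L^2(\TT)}\bigl(1+O(\rho^n)\bigr).
\end{equation}
We also note that if a smooth $F\ge0$ gives equality in Theorem~\ref{thm:circle}, then variations supported in $\{F>0\}$ yield
\begin{equation}\label{eq:ELcircle}
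  BF=F\log\bigl(F/\|F\|_{L^2(\TT)}\bigr)\qquad\text{on }\{F>0\}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:optimal}]
The function $f=\sqrt n\,\mathbf1_{\{0\}}$ has $\Ent(f^2)=\log n$ and $|\wh f(k)|^2=1/n$ for all $k$. This proves the first assertion. The second follows from it and \eqref{eq:comparison}.

For the third, let $F=F_{1/2}$ and $g(x)=F(x/n)$. By \eqref{eq:comparison} and \eqref{eq:alias}, we have $\cE_{\lambda_n}(g)\le\cE_\TT(F)+O(n^{-2})$. Since $F$ is smooth, periodic and positive, $\Ent(g^2)=\Ent(F^2)+O(n^{-2})$. As $F$ is an extremal, it follows that
\[
  2\cE_{\lambda_n-m}(g)=D_{\lambda_n}(g)-D_m(g)\le D_{\lambda_n}(g)\le Cn^{-2}.
\]
Every term in the sum on the left is nonnegative, and $\wh g(k)\ge\wh F(k)\ge c_k2^{-k}$ for $k\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Suppose that, along a sequence $n\to\infty$, there are $f=f_n\ge0$ with $D_{m_n}(f)<0$. Normalize $\wh f(0)=1$, so that $|\wh f(k)|\le1$ for all $k$. The constants below may depend on $N$ and $\varepsilon$, but not on $n$.

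\emph{Step 1: along a subsequence, $f_n\to1$ uniformly.}
By Theorem~\ref{thm:main}, $\cE_{m_n}(f)<\cE_{\lambda_n}(f)$. With \eqref{eq:comparison}, this gives
\[
  \varepsilon\sum_{\psi_n(k)>N}|\wh f(k)|^2
  \le\sum_{|k|\le N}\bigl(\lambda_n(k)-\beta(|k|)\bigr)|\wh f(k)|^2\le Cn^{-2}.
\]
By Cauchy--Schwarz, $\sum_{\psi_n(k)>N}|\wh f(k)|\le Cn^{-1/2}$. After passing to a subsequence, there is thus a trigonometric polynomial $F$ of degree at most $N$ such that $\max_x|f_n(x)-F(x/n)|\to0$. It is nonnegative, has mean one, and satisfies $2\cE_\TT(F)\le\Ent(F^2)$. Hence it gives equality in Theorem~\ref{thm:circle}.

Regard $F$ and $BF$ as Laurent polynomials in $z=e^{2\pi\ii t}$. By \eqref{eq:ELcircle}, $\log F$ agrees on an arc with a rational function $R$. Therefore $F'/F=R'$ as rational functions of $z$. If $F$ has degree $d$, then $F'/F$ has residue $-d$ at $z=0$, while all residues of $R'$ vanish. So $d=0$ and $F\equiv1$.

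\emph{Step 2: an approximate solution near $f_n$.}
By \eqref{eq:Fhat}, the ratio $\wh{F_w}(1)/\wh{F_w}(0)$ equals $w$ times a positive continuous function of $|w|$. Since $\wh f(1)\to0$, the intermediate value theorem provides $w=w_n\to0$ for which this ratio equals $\wh f(1)$. Multiplying $f$ by $\wh{F_w}(0)=1+o(1)$, we may assume from now on that $\wh f(k)=\wh{F_w}(k)$ for $|k|\le1$. Put
\[
  \rho=|w|,\qquad g(x)=F_w(x/n),\qquad v=f-g.
\]
Both $f$ and $g$ tend to $1$ uniformly. By \eqref{eq:alias}, $\wh v(k)=O(\rho^{n-1})$ for $|k|\le1$.

Introduce the truncated symbol $\omega(k):=\beta(\min\{\psi_n(k),N+1\})$. By Lemma~\ref{lem:symbol}, for large $n$ we have $m_n(k)\ge\omega(k)+\varepsilon/2$ whenever $\psi_n(k)>N$. Hence
\begin{equation}\label{eq:gain}
  D_{m_n}(f)\ge D_\omega(f)+\varepsilon|\wh f(N+1)|^2.
\end{equation}
Assume $n\ge4N+8$. Equations \eqref{eq:ELcircle} for $F_w$ and \eqref{eq:alias} give
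\[
  E:=A_\omega g-g\log\frac g{\|g\|_2}
  =\sum_{k\in\ZZ,\ |k|\ge N+2}\bigl(\omega(k)-\beta(|k|)\bigr)\wh{F_w}(k)\chi_k+O(\rho^n),
\]
uniformly on $\ZZ_n$. Thus $\|E\|_2\le C\rho^{N+2}$. Since $|\wh g(k)|\le C\rho^{\psi_n(k)}$, we also have
\[
  |D_\omega(g)|=2|\mu(gE)|\le C\sum_{|k|\ge N+2}|k|\rho^{|k|+\psi_n(k)}+C\rho^n\le C\rho^{2N+4}.
\]
In the last step we used that $\psi_n(k)=|k|$ for $|k|\le n/2$, and that $|k|>2N+4$ otherwise.

\emph{Step 3: expansion at $g$.}
By Taylor's theorem, there is a function $\phi$ on the segment from $g$ to $f$ such that
\[
  D_\omega(f)=D_\omega(g)+4\mu(Ev)+2\cE_\omega(v)-2\|v\|_2^2
  -2\mu\Bigl(v^2\log\frac\phi{\|\phi\|_2}\Bigr)+\frac{2\mu(\phi v)^2}{\|\phi\|_2^2}.
\]
The logarithm tends to zero uniformly. Also $\omega(k)\ge\frac43$ when $\psi_n(k)\ge2$, so
\[
  2\cE_\omega(v)-2\|v\|_2^2\ge\frac23\|v\|_2^2-C\rho^{2n-2}.
\]
Using $4|\mu(Ev)|\le\frac1{12}\|v\|_2^2+C\rho^{2N+4}$, we obtain $D_\omega(f)\ge\frac12\|v\|_2^2-C\rho^{2N+4}$ for large $n$. Since $g=f-v$, inequality \eqref{eq:gain} now gives
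\begin{align*}
  D_{m_n}(f)&\ge\frac12|\wh v(N+1)|^2+\varepsilon|\wh f(N+1)|^2-C\rho^{2N+4}\\
  &\ge\frac12\min\Bigl\{\frac12,\varepsilon\Bigr\}|\wh g(N+1)|^2-C\rho^{2N+4}.
\end{align*}
By \eqref{eq:alias}, $|\wh g(N+1)|\ge\frac12c_{N+1}\rho^{N+1}$ for large $n$. As $\rho\to0$, the right side is eventually nonnegative. This contradicts the choice of $f$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
We first prove necessity. For small real $u$ with $\mu(u)=0$,
\[
  \Ent\bigl((1+u)^2\bigr)=2\mu(u^2)+\frac23\mu(u^3)-\frac16\mu(u^4)-\frac12\mu(u^2)^2+O(\|u\|_\infty^5).
\]
Let $n\ge5$ and $u(x)=2t\cos(2\pi x/n)+3t^2\cos(4\pi x/n)$. Then
\[
  \mu(u^2)=2t^2+\frac92t^4,\qquad \mu(u^3)=9t^4+O(|t|^5),\qquad \mu(u^4)=6t^4+O(|t|^5).
\]
For a symbol with $m(1)=1$, we have $\cE_m(1+u)=2t^2+\frac92m(2)t^4$, and hence
\[
  D_m(1+u)=\bigl(9m(2)-12\bigr)t^4+O(|t|^5).
\]
So admissibility of $\psi_n^\alpha$ forces $2^\alpha\ge\frac43$.

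For sufficiency, it is enough to treat $\alpha=\log_2\frac43$. Then $k^\alpha=\beta(k)$ for $k=1,2$, and $\alpha>\frac25$ because $(4/3)^5>4$. Put $d(k)=k^{2/5}-\beta(k)$. We have $d(3)>\frac{31}{20}-\frac{23}{15}=\frac1{60}$. The sequence $d(k)$ is nondecreasing for $k\ge3$, since the convexity of $s^{-3/5}$ gives
\[
  (k+1)^{2/5}-k^{2/5}\ge\frac25\Bigl(k+\frac12\Bigr)^{-3/5}\ge\frac1{2k+1}.
\]
Moreover, $d(k)\ge2$ for all but finitely many $k$. Thus, for large $n$, we have $d(k)\ge\sin^2(\pi k/n)+\frac1{120}$ for all $k\ge3$. By \eqref{eq:comparison},
\[
  k^\alpha\ge\lambda_n(k)+\frac1{120},\qquad 3\le k\le\frac n2.
\]
Therefore $\psi_n^\alpha$ dominates the symbol of Theorem~\ref{thm:exact} with $N=2$ and $\varepsilon=\frac1{120}$.
\end{proof}

\begin{remark}
Step~1 in the proof of Theorem~\ref{thm:exact} uses compactness, so it gives no numerical value for $n_0$ in Corollary~\ref{cor:power}. We also do not claim that $\lambda_n$ is minimal among admissible symbols for a fixed $n$. Proposition~\ref{prop:optimal} only bounds the amount by which it can be lowered.
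\end{remark}

\begin{thebibliography}{JPPP17}

\bibitem[BT76]{BT}
A. Baernstein II and B. A. Taylor,
\emph{Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space},
Duke Math. J. \textbf{43} (1976), 245--268.

\bibitem[Bec92]{Bec92}
W. Beckner,
\emph{Sobolev inequalities, the Poisson semigroup, and analysis on the sphere $S^n$},
Proc. Nat. Acad. Sci. U.S.A. \textbf{89} (1992), 4816--4819.

\bibitem[Bec97]{Bec97}
W. Beckner,
\emph{Logarithmic Sobolev inequalities and the existence of singular integrals},
Forum Math. \textbf{9} (1997), 303--323.

\bibitem[BJJ83]{BJJ}
W. Beckner, S. Janson and D. Jerison,
\emph{Convolution inequalities on the circle},
in \emph{Conference on harmonic analysis in honor of Antoni Zygmund}, Wadsworth, Belmont, CA, 1983, 32--43.

\bibitem[CS03]{CS}
G.-Y. Chen and Y.-C. Sheu,
\emph{On the log-Sobolev constant for the simple random walk on the $n$-cycle: the even cases},
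J. Funct. Anal. \textbf{202} (2003), 473--485.

\bibitem[CLL26]{CLL}
L. Chen, N. Lam and G. Lu,
\emph{Sharp uniform stability of the logarithmic Sobolev inequality on finite cycles and stability of the cubic Sobolev inequality},
arXiv:2610.05347, 2026.

\bibitem[DS96]{DS}
P. Diaconis and L. Saloff-Coste,
\emph{Logarithmic Sobolev inequalities for finite Markov chains},
Ann. Appl. Probab. \textbf{6} (1996), 695--750.

\bibitem[FI26]{FI}
R. L. Frank and P. Ivanisvili,
\emph{The sharp log Sobolev inequality on finite cycles},
Adv. Math. \textbf{502} (2026), 111159; arXiv:2605.29035.

\bibitem[FKT20]{FKT}
R. L. Frank, T. K\"onig and H. Tang,
\emph{Classification of solutions of an equation related to a conformal log Sobolev inequality},
Adv. Math. \textbf{375} (2020), 107395; arXiv:2003.08135.

\bibitem[Gro75]{Gross}
L. Gross,
\emph{Logarithmic Sobolev inequalities},
Amer. J. Math. \textbf{97} (1975), 1061--1083.

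\bibitem[JPPP17]{JPPP}
M. Junge, C. Palazuelos, J. Parcet and M. Perrin,
\emph{Hypercontractivity in group von Neumann algebras},
Mem. Amer. Math. Soc. \textbf{249} (2017), no. 1183.

\bibitem[KW74]{KW}
J. L. Kazdan and F. W. Warner,
\emph{Curvature functions for compact $2$-manifolds},
Ann. of Math. (2) \textbf{99} (1974), 14--47.

\bibitem[Pru98]{Pruss}
A. R. Pruss,
\emph{Discrete convolution-rearrangement inequalities and the Faber--Krahn inequality on regular trees},
Duke Math. J. \textbf{91} (1998), 463--514.

\bibitem[Wei80]{Wei}
F. B. Weissler,
\emph{Logarithmic Sobolev inequalities and hypercontractive estimates on the circle},
J. Funct. Anal. \textbf{37} (1980), 218--234.

\bibitem[XZ26]{XZ}
X. Xie and H. Zhang,
\emph{Sharp log-Sobolev inequalities and quartic stability on finite cyclic groups},
arXiv:2606.02847, 2026.

\bibitem[XZ26a]{XZfree}
X. Xie and H. Zhang,
\emph{Sharp hypercontractivity for free group von Neumann algebras},
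arXiv:2606.03423, 2026.

\bibitem[Yao25]{Yao25}
G. Yao,
\emph{Optimal hypercontractivity and log-Sobolev inequalities on cyclic groups $\ZZ_{m\cdot2^k}$},
arXiv:2512.03489, 2025.

\bibitem[Yao26]{Yao26}
G. Yao,
\emph{A complete solution of optimal hypercontractivity and log-Sobolev inequalities on cyclic groups $\ZZ_n$ for $n\ge4$},
arXiv:2605.30867, 2026.

\bibitem[Yao26a]{Yao26q}
G. Yao,
\emph{Sharp quantum logarithmic Sobolev inequalities via semigroup interpolation},
arXiv:2610.25180, 2026.

\end{thebibliography}
\end{document}
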